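\documentclass[envcountsect]{llncs}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{A short proof of the six obstructions to\\ 3-colorability of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bruce, Ho\`ang and Sawada proved that a $P_5$-free graph is 3-colorable
exactly when none of six particular graphs is a subgraph of it. We give a
short proof of their theorem that uses no structure theorem and no computer
search.
\end{abstract}

\section{Introduction}

A coloring algorithm is {\it certifying} if it backs each answer with
evidence that is easy to check. For a positive answer the coloring itself
will do. For a negative answer one would like a small subgraph that visibly
cannot be colored. Such a subgraph is always available in a class of graphs
with only finitely many minimal obstructions. This paper concerns the
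obstructions to 3-coloring a $P_5$-free graph, where a graph is
{\it $P_t$-free} if none of its induced subgraphs is a path on $t$ vertices.

For each fixed $k$, the $k$-colorability of a $P_5$-free graph can be decided
in polynomial time \cite{HKLSS}. Bruce, Ho\`ang and Sawada \cite{BHS} found
the six obstructions for $k=3$. Maffray and Morel \cite{MM} then described
the structure of 3-colorable $P_5$-free graphs and recognized them in linear
time. For $k\ge 4$ there are infinitely many $P_5$-free obstructions
\cite{HMRSV}. Returning to $k=3$, Chudnovsky, Goedgebeur, Schaudt and Zhong
\cite{CGSZ} gave a computer-aided proof that there are 24 obstructions among
$P_6$-free graphs, and showed that there are infinitely many among $P_7$-free
graphs.

We give a new proof of the main theorem of \cite{BHS}. The six graphs are
defined in Section~\ref{sec:def}.

\begin{theorem}[\cite{BHS}]\label{thm:main}
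Let $G$ be a $P_5$-free graph. Then $G$ is 3-colorable if and only if none of
$K_4$, $W_5$, $S_1$, $S_2$, $T$, $B$ is a subgraph of $G$.
\end{theorem}

The original proof relies on the Strong Perfect Graph Theorem \cite{CRST} and
on the domination theorem of Bacs\'o and Tuza \cite{BT}. It treats a
dominating edge, two kinds of dominating triangle and a dominating 5-hole
separately. In its longest case, the 13-vertex graph $B$ is built by adding
nine vertices one at a time, with some fifty adjacencies decided individually.

We use neither theorem, and we divide the proof according to whether a
minimal counterexample has a gem (an induced $P_4$ together with a vertex
adjacent to all of it). The main point is that the nine steps of \cite{BHS}
can be replaced by a single step that repeats: every gem can be shifted by
one vertex to give another gem. This produces an infinite sequence of vertices
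in which adjacency between nearby terms depends only on the difference of the
indices. Seven differences, each settled in one line, then give $B$. If there
is no gem, we show that no edge lies in two triangles, and a 3-coloring can be
written down.

Several ingredients come from earlier work. From \cite{BHS} we take the use
of incomparable neighborhoods to find new vertices, the analysis of a vertex
with four neighbors on a 5-hole (inside Lemma~\ref{lem:shift}), and the
partition around a triangle in Section~\ref{sec:proof}. The lemmas of
Section~\ref{sec:def} are standard. Our sequence of triangles is related to
the tripods of \cite{CGSZ}, and $B$ belongs to a family of circulants due to
Pokrovskiy \cite{CGSZ}; it is the graph $G(4,3)$ of \cite{CH}. The gem-free
obstructions $K_4$, $S_1$, $T$ were listed by Cai, Goedgebeur and Huang
\cite{CGH} using a computer, and the triangle-free case is due to Sumner
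\cite{Sum}. Everything we need is proved below.

\section{Definitions and Background}\label{sec:def}

Graphs are finite and simple. We write $u\sim v$ when $u$ and $v$ are
adjacent, $u\nsim v$ when they are not, and $N(v)$ for the set of neighbors
of $v$. A vertex outside a set $K$ is {\it mixed} on $K$ if it has both a
neighbor and a non-neighbor in $K$. If $K$ induces a connected subgraph, such
a vertex is mixed on some edge of $K$. An edge $uv$ is a {\it twin edge} if
no vertex is mixed on $\{u,v\}$, and then $v$ is a {\it twin} of $u$. A
{\it 5-hole} is an induced cycle of length five.

A {\it diamond} $pabq$ consists of an edge $ab$ and two further vertices $p$
and $q$, its {\it tips}, each adjacent to $a$ and $b$. A {\it gem} is a
sequence $(x_0,\dots,x_4)$ of distinct vertices such that, for $i\ne j$, we
have $x_i\sim x_j$ exactly when $|i-j|\le 2$. In other words, $x_0x_1x_3x_4$
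is an induced path and $x_2$ is adjacent to all of it.

As in \cite{BHS}, we name a subgraph by listing its vertices. The expression
$P_5(v_1v_2v_3v_4v_5)$ denotes an induced path. The following six graphs,
which are those of \cite[Fig.~1]{BHS}, are not required to be induced.
\begin{itemize}
\item $K_4(abcd)$ is the complete graph on $a,b,c,d$.
\item $W_5(v_1v_2v_3v_4v_5,w)$ is a 5-cycle with a vertex $w$ adjacent to
all of it.
\item $S_1(pabq,\,pcdr)$, the Moser spindle, consists of two diamonds $pabq$
and $pcdr$ sharing only $p$, and the edge $qr$.
\item $S_2(v_1v_2v_3v_4v_5,w,x)$ is a 5-cycle with two further vertices,
where $w\sim v_2,v_3,v_4,v_5$ and $x\sim v_1,v_3,v_4$.
\item $T(u_1abu_2,\,v_1cdv_2,\,t_1,t_2)$ consists of two disjoint diamonds
$u_1abu_2$ and $v_1cdv_2$, the four edges $u_iv_j$, and two further adjacent
vertices $t_1,t_2$, where $t_i\sim u_i,v_i$ for $i=1,2$.
\item $B$ has vertex set $\mathbb{Z}_{13}$, and two vertices are adjacent
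when they differ by $\pm1$, $\pm2$ or $\pm5$.
\end{itemize}

A {\it counterexample} is a $P_5$-free graph that is not 3-colorable and has
none of these six graphs as a subgraph. For the rest of this section and
throughout the next, $G$ is a counterexample with as few vertices as possible.
Thus $G$ is connected, and all its proper induced subgraphs are 3-colorable.
Since $G$ is $P_5$-free, its induced odd cycles have length three or five.

\begin{lemma}\label{lem:nbhd}
Every vertex of $G$ has degree at least three. If $u$ and $v$ are distinct and
non-adjacent, then some neighbor of $u$ is not adjacent to $v$.
\end{lemma}
\begin{proof}
Take a 3-coloring of $G-u$. It extends to $u$ if $u$ has at most two
neighbors. It also extends if $N(u)\subseteq N(v)$, since $u$ can take the
color of $v$. \qed
\end{proof}

\begin{lemma}\label{lem:module}
Let $K$ be a proper subset of $V(G)$ with $|K|\ge2$ that induces a connected
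subgraph. If no vertex is mixed on $K$, then $K$ is a twin edge.
\end{lemma}
\begin{proof}
As $G$ is connected, some vertex outside $K$ is adjacent to all of $K$. There
is no $K_4$ or $W_5$, so $G[K]$ is bipartite. Let $uv$ be an edge of $G[K]$.
If $K\ne\{u,v\}$, delete the other vertices of $K$ and 3-color what remains.
Every vertex outside $K$ with a neighbor in $K$ is adjacent to $u$ and $v$.
So we can color $G[K]$ with the colors of $u$ and $v$ and obtain a 3-coloring
of $G$, a contradiction. \qed
\end{proof}

For an edge $uv$, let $U(uv)=V(G)-(N(u)\cup N(v))$.

\begin{lemma}\label{lem:edge}
Let $uv$ be an edge of $G$.
\begin{itemize}
\item[(a)] A vertex adjacent to exactly one of $u,v$ is not mixed on any edge
inside $U(uv)$.
\item[(b)] If no common neighbor of $u$ and $v$ is mixed on an edge inside
$U(uv)$, then every edge inside $U(uv)$ is a twin edge.
\end{itemize}
\end{lemma}
\begin{proof}
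Let $yy'$ be an edge inside $U(uv)$. If $w\sim u,y$ and $w\nsim v,y'$, then
$G$ contains $P_5(y'ywuv)$. This proves (a). Under the hypothesis of (b), it
follows that no vertex is mixed on the component of $G[U(uv)]$ containing
$yy'$, and Lemma~\ref{lem:module} applies. \qed
\end{proof}

\section{Intermediate Results}

The first two lemmas exclude gems from $G$. The other two exclude edges that
lie in more than one triangle.

\begin{lemma}\label{lem:shift}
If $(x_0,x_1,x_2,x_3,x_4)$ is a gem of $G$, then $(x_1,x_2,x_3,x_4,y)$ is a
gem for some vertex $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nbhd} there is a vertex $y$ with $y\sim x_4$ and
$y\nsim x_1$. It lies outside the given gem. If $y\sim x_3$, then
$y\nsim x_2$ because there is no $K_4$, and we are done.

Suppose $y\nsim x_3$. To avoid $P_5(x_0x_1x_3x_4y)$ we need $y\sim x_0$, and
then to avoid $W_5(x_0x_1x_3x_4y,x_2)$ we need $y\nsim x_2$. By
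Lemma~\ref{lem:nbhd} there is a vertex $w$ with $w\sim y$ and $w\nsim x_2$,
again outside the gem. The paths $wyx_0x_2x_3$ and $wyx_4x_2x_1$ are not
induced. So $w$ is adjacent to $x_0$ or $x_3$, and also to $x_4$ or $x_1$.
Each of the four possibilities gives a forbidden subgraph.
\begin{itemize}
\item $w\sim x_0,x_4$ gives $S_1(x_0ywx_4,\,x_0x_1x_2x_3)$.
\item $w\sim x_0,x_1$ gives $S_1(x_1x_0wy,\,x_1x_2x_3x_4)$.
\item $w\sim x_3,x_4$ gives $S_1(x_3x_4wy,\,x_3x_2x_1x_0)$.
\item $w\sim x_3,x_1$ gives $S_2(yx_0x_1x_3x_4,x_2,w)$. \qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:gem}
$G$ has no gem.
\end{lemma}
\begin{proof}
Otherwise, repeated use of Lemma~\ref{lem:shift} gives an infinite sequence
$x_0,x_1,\dots$ of vertices in which any five consecutive terms form a gem.
Call a positive integer $d$ {\it full} if $x_i\sim x_{i+d}$ for all $i$, and
{\it empty} if $x_i\nsim x_{i+d}$ for all $i$. Thus $1$ and $2$ are full,
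while $3$ and $4$ are empty.

We establish the rows of the following table from top to bottom. If the claim
in a row fails for the pair $x_0,x_d$, then that failure, together with the
differences already settled, gives the subgraph shown. For the pair
$x_i,x_{i+d}$, add $i$ to every index.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{|l|l|l|}
\hline
Claim & If instead & then $G$ contains\\
\hline
$6$ is empty & $x_0\sim x_6$ & $S_1(x_3x_2x_1x_0,\,x_3x_4x_5x_6)$\\
$5$ is full & $x_0\nsim x_5$ & $P_5(x_0x_2x_3x_5x_6)$\\
$7$ is empty & $x_0\sim x_7$ & $P_5(x_4x_3x_1x_0x_7)$\\
$8$ is full & $x_0\nsim x_8$ & $P_5(x_0x_2x_4x_6x_8)$\\
$9$ is empty & $x_0\sim x_9$ & $T(x_3x_2x_1x_0,\,x_5x_6x_7x_8,\,x_4,x_9)$\\
$11$ is full & $x_0\nsim x_{11}$ & $P_5(x_0x_2x_4x_9x_{11})$\\
$12$ is full & $x_0\nsim x_{12}$ & $P_5(x_0x_8x_6x_4x_{12})$\\
\hline
\end{tabular}
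\end{center}
We must also check that the terms involved are distinct vertices. This is
clear for differences up to $4$. If $e$ is empty and $f$ is full, then
$x_i\ne x_{i+e+f}$, since $x_{i+e}$ is adjacent to the second but not the
first. Each difference from $5$ to $12$ is known to be such a sum by the time
it is needed: use $4+1$, $4+2$, $6+1$, $6+2$, $7+2$, $9+1$, $9+2$, $7+5$.

So $x_0,\dots,x_{12}$ are distinct, and $1,2,5,8,11,12$ are full. These are
the residues $\pm1,\pm2,\pm5$ modulo $13$. Hence $G$ contains $B$, a
contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:diamond}
An edge of $G$ that lies in two triangles is a twin edge.
\end{lemma}
\begin{proof}
Let $abcd$ be a diamond; then $a\nsim d$ as there is no $K_4$. Let $K$ be the
vertex set of the component of $G[N(a)\cap N(d)]$ containing $bc$. By
Lemma~\ref{lem:module}, it is enough to show that no vertex is mixed on $K$.

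First, a vertex $w$ adjacent to exactly one of $a,d$ has no neighbor in $K$.
For suppose $w\sim a$, $w\nsim d$ and $w\sim k\in K$, and let $k'\in K$ be a
neighbor of $k$. Then we have either $K_4(wakk')$ or the gem $(w,a,k,k',d)$.

By Lemma~\ref{lem:nbhd} there are $z\in N(a)-N(d)$ and $y\in N(d)-N(a)$.
Neither has a neighbor in $K$, so $z\sim y$ to avoid $P_5(zabdy)$.

Now suppose $w\notin K$ is mixed on an edge $kk'$ of $K$, with $w\sim k$. It
is not adjacent to both $a$ and $d$, or it would belong to $K$. Hence it is
adjacent to neither. If $w\sim y$ we have $P_5(ak'dyw)$, and if $w\sim z$ we
have $P_5(dk'azw)$. In the remaining case we have $P_5(wkazy)$. \qed
\end{proof}

\begin{lemma}\label{lem:twin}
$G$ has no twin edge.
\end{lemma}
\begin{proof}
Suppose $bc$ is a twin edge. Let $A=N(b)-\{c\}=N(c)-\{b\}$ and
$M=V(G)-A-\{b,c\}$. The set $A$ is stable because there is no $K_4$, and
$|A|\ge2$ by Lemma~\ref{lem:nbhd}. For $a\in A$ we have $U(ab)=M-N(a)$. The
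only common neighbor of $a$ and $b$ is $c$, which has no neighbor in $M$. So
Lemma~\ref{lem:edge}(b) gives the following.
\begin{itemize}
\item[(1)] For every $a\in A$, every edge inside $M-N(a)$ is a twin edge.
\end{itemize}
Extend $A$ to a maximal stable set $S$ of $G$. As $G$ is not 3-colorable,
$G-S$ has an induced odd cycle $D$. The edge $bc$ is a component of $G-S$, so
$D$ lies in $M$. Each vertex of $D$ has a neighbor in $S$ by maximality, and
(1) therefore implies the following.
\begin{itemize}
\item[(2)] A vertex of $D$ with no neighbor in $A$ has a twin in $S\cap M$.
\end{itemize}

Suppose first that $D$ is a triangle $y_1y_2y_3$. A twin as in (2) would
complete a $K_4$, so each $y_i$ has a neighbor in $A$. Some vertex of $A$ has
two neighbors on $D$. Indeed, if $a\in A$ is adjacent to neither $y_2$ nor
$y_3$, then $y_2y_3$ is a twin edge by (1), and any neighbor of $y_2$ in $A$
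will do. We may therefore assume that $a\in A$ is adjacent to $y_1$ and $y_2$,
and hence not to $y_3$. Taking a neighbor $d\in A$ of $y_3$, we obtain
$S_1(ay_1y_2y_3,\,abcd)$, a contradiction.

So $D$ is a 5-hole $y_1y_2y_3y_4y_5$, with indices modulo $5$. No edge of $D$
is a twin edge. Let $a\in A$. By (1), no two non-neighbors of $a$ on $D$ are
adjacent. By Lemma~\ref{lem:gem}, $a$ has at most three neighbors on $D$. Its
neighbors on $D$ are therefore exactly $y_i,y_{i+2},y_{i+3}$ for some $i$,
which we call the {\it type} of $a$.

Two vertices of $A$ cannot both have type $i$, as $y_{i+2}y_{i+3}$ would be a
twin edge by Lemma~\ref{lem:diamond}. Nor can $a,d\in A$ have types $i$ and
$i+1$, as this gives $P_5(y_{i+2}\,a\,b\,d\,y_{i+4})$. It follows that $A$ has
exactly two vertices $a$ and $d$, and we may take their types to be $1$ and
$3$. Thus $a\sim y_1,y_3,y_4$ and $d\sim y_1,y_3,y_5$. Now $y_2$ has no
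neighbor in $A$, so it has a twin $s\in S\cap M$ by (2). But then $G$ contains
$T(abcd,\,y_3y_2sy_1,\,y_4,y_5)$, a contradiction. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first check that the six graphs are not 3-colorable. This is clear for
$K_4$ and $W_5$. For the others, note that the tips of a diamond have the same
color in any 3-coloring. In $S_1$ this makes $q$ and $r$ alike. In $S_2$ it
makes $v_2,v_4$ alike and $v_3,v_5$ alike, so $v_1$ and $x$ both get the third
color. In $T$ it makes $u_1,u_2$ alike and $v_1,v_2$ alike, so $t_1$ and $t_2$
both get the third color. In $B$ it makes $i$ and $i+3$ alike for all $i$, so
all vertices get one color. In each case the ends of some edge share a color.

For the converse, suppose there is a counterexample, and let $G$ be one with
as few vertices as possible. By Lemmas~\ref{lem:diamond} and~\ref{lem:twin},
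$G$ has no twin edge, and no edge of $G$ lies in two triangles.

If $G$ has no triangle, take any edge $uv$. Then $N(u)$ and $N(v)$ are stable,
and so is $U(uv)$ by Lemma~\ref{lem:edge}(b). These three sets cover $V(G)$,
so $G$ is 3-colorable, a contradiction.

So $G$ has a triangle $abc$. Let $N_a$, $N_b$, $N_c$ be the sets of neighbors
of $a$, $b$, $c$ outside the triangle. They are pairwise disjoint, and they
are non-empty by Lemma~\ref{lem:nbhd}. We claim that together with the
triangle they cover $V(G)$. If not, then by connectivity and symmetry some
uncovered vertex $r$ has a neighbor $a'\in N_a$. The edge $ra'$ lies inside
$U(bc)$. Take $b'\in N_b$. To avoid $P_5(ra'abb')$, it is adjacent to $r$ or
$a'$, and so to both by Lemma~\ref{lem:edge}(a). The same holds for any
$c'\in N_c$. Then $ra'$ lies in two triangles, and this contradiction proves
the claim.

Consequently $U(bc)=N_a$. The only common neighbor of $b$ and $c$ is $a$,
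which is adjacent to all of $N_a$. Hence $N_a$ is stable by
Lemma~\ref{lem:edge}(b), and by symmetry so are $N_b$ and $N_c$. The sets
$N_a\cup\{b\}$, $N_b\cup\{c\}$ and $N_c\cup\{a\}$ are now the classes of a
3-coloring of $G$, a contradiction. \hfill$\Box$

\section{Conclusion and Open Problems}

Theorem~\ref{thm:main} shows that every $P_5$-free graph that is not
3-colorable has a certificate on at most 13 vertices. The certifying algorithm
of \cite{BHS}, which searches for one of the six graphs, is thus justified
without the Strong Perfect Graph Theorem. The proof also accounts for the size
of the largest obstruction. A sequence of overlapping gems that avoids $S_1$
and $T$ is forced to close up after 13 terms.

The corresponding theorem for $P_6$-free graphs \cite{CGSZ} uses computer
searches, both to follow chains of triangles and to handle graphs in which no
edge lies in two triangles. We do not know whether a repeating step like
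Lemma~\ref{lem:shift} can replace the first kind of search, or whether that
theorem has a proof of moderate length that can be checked by hand.

\end{document}
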